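# Smooth uniqueness for the minimal surface equation from one boundary patch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirichlet-to-Neumann map of the minimal surface equation, measured on an arbitrary open part of the boundary, determines a smooth conformal factor up to a constant on the whole open set swept out by the solutions. This holds in every dimension $n\ge3$, near any nondegenerate minimal graph. For general metrics, the corresponding areas determine a neighbourhood of the graph up to isometry.

## 1. Introduction

All objects are real and $C^\infty$. Let $n=d+1\ge3$, and let $\Sigma$ be a compact connected $d$-manifold with nonempty boundary and interior $\Sigma^\circ$. For a metric $g$ on $\Sigma\times\mathbb R$, write the area of the graph of $u$ as
$$\operatorname{Area}_g(u)=\int_\Sigma\mathcal F(x,u,du).$$
The linearization of the minimal surface equation at a solution $u$ is the Jacobi operator
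$$Lv=-\operatorname{div}(\mathcal F_{pp}\,dv)+(\mathcal F_{uu}-\operatorname{div}\mathcal F_{up})v .$$
Its principal coefficient is a positive multiple of the inverse induced metric of the graph. We call $u$ *nondegenerate* if $L$ has no Dirichlet kernel.

Fix a nonempty open set $\Gamma\subset\partial\Sigma$ and a norm $C^{k,\alpha}$ with $k\ge2$, $0<\alpha<1$. Put
$$\mathcal B=\{f\in C_c^\infty(\Gamma):\|f\|_{C^{k,\alpha}}<\delta_0\}.$$
If $u$ is nondegenerate and $\delta_0$ is small, the implicit function theorem gives nondegenerate solutions $u^f$ near $u$ with boundary values $u+f$, for $f\in\mathcal B$.

### Previous results

Nurminen [N1] considered $g=c\,dx^2$ and $u=0$, assuming $\partial_{x_n}c=\partial_{x_n}^2c=0$ on $\{x_n=0\}$. He proved that $f\mapsto\partial_\nu u^f|_\Gamma$ determines the Taylor series of $c$ at $x_n=0$ up to a constant factor. For $n\ge4$, the unmeasured boundary has to lie in a hyperplane or a sphere. In [N2] he treated certain product backgrounds, again recovering Taylor series. Both papers leave open whether the condition $\partial^2_{x_n}c=0$ can be removed.

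For $n=3$, Cârstea, Lassas, Liimatainen and Tzou [CLLT], following [ABN, CLT], recover a smooth metric from areas on a region foliated by minimal surfaces. They use variations of the whole boundary, and the metric is known near the boundary. Their leaves are necessarily strictly stable. The papers [BLST, ALLS] use only finite-dimensional families of surfaces, and recover conformal factors under perturbative or analyticity hypotheses.

### New results

**Theorem A.** *Let $g_0$ be any metric on $\Sigma\times\mathbb R$. For $j=1,2$, let $c_j>0$ and let $u_j$ be a nondegenerate minimal graph for $g_j=c_jg_0$. Suppose that*
$$u_1=u_2\quad\text{and}\quad\partial_\nu u_1^f=\partial_\nu u_2^f\quad\text{on }\Gamma,\qquad f\in\mathcal B .$$
*Then $u_1^f=u_2^f$ for all $f\in\mathcal B$. Moreover, there is a constant $\lambda>0$ such that $c_1=\lambda c_2$ on the connected open set*
$$\mathcal U=\{(x,u_1^f(x)):x\in\Sigma^\circ,\ f\in\mathcal B\}.$$

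For Euclidean $g_0$ and $u_j=0$, this contains the main theorem of [N1]. It strengthens that theorem in four ways.

- The factor is recovered on an open neighbourhood of the graph, without analyticity.
- The patch $\Gamma$ is arbitrary in every dimension.
- The condition $\partial_{x_n}^2c=0$ is removed. Only nondegeneracy, which is used to define the data, remains.
- The condition $\partial_{x_n}c=0$ is removed. The reference graph may be curved and unknown, and it is recovered too.

The conclusion is optimal. Multiplying $c_1$ by a constant, or changing it outside $\overline{\mathcal U}$, changes none of the solutions $u_1^f$.

**Theorem B.** *Let $g_j$ be arbitrary metrics on $\Sigma_j\times\mathbb R$, where $\partial\Sigma_1$ and $\partial\Sigma_2$ share a nonempty open set $\Gamma$.*

1. *Let $u_j$ be nondegenerate minimal graphs such that $\operatorname{Area}_{g_1}(u_1^f)-\operatorname{Area}_{g_2}(u_2^f)$ is independent of $f\in\mathcal B$. Then the graphs over $\Sigma_1^\circ$ and $\Sigma_2^\circ$ have isometric open neighbourhoods. The isometry maps graph to graph, by a diffeomorphism $\Sigma_1^\circ\to\Sigma_2^\circ$ that extends smoothly to the identity on $\Gamma$.*
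2. *Suppose all slices $u_j\equiv t$, for $t$ in an open interval $I$, are minimal. Suppose the hypothesis of (1) holds at each of them, with $\delta_0$ locally uniform in $t$. Then $(\Sigma_1^\circ\times I,g_1)$ and $(\Sigma_2^\circ\times I,g_2)$ are isometric by a map preserving $t$.*

In (2) the slices are automatically nondegenerate, since $1$ is a positive Jacobi field. Compared with [CLLT], Theorem B holds in all dimensions, uses one patch, and assumes no knowledge of the metric near the boundary. Part (1) also allows unstable hypersurfaces.

### Method and credit

We linearize once at every $u^f$. A linear uniqueness theorem (Theorem C) gives conformal maps between corresponding graphs, and we show that these are restrictions of one ambient map.

For the Laplace–Beltrami operator with $d\ge3$, the linear theorem is due to OpenAI [O]. Chen, Jiang, Liu and Tao [CJLT] recover a potential on a known manifold. Cârstea, Liimatainen, Lin and Trad [CLLTr] treat an analytic metric together with an analytic potential. We need an unknown smooth metric and an unknown potential, without positivity of the operator, and we need $d=2$ as well.

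We therefore prove Theorem C in full, assuming no result from these preprints. Its proof follows the strategy of [O]: a common cap, harmonic coordinates, transfer of solutions on shrinking spheres, a spherical-harmonic estimate, and a bootstrap based on reproducing affine functions. Identifying points by values of solutions comes from [LLS]. Local normalization by a positive solution also appears in [CJLT].

We use elliptic regularity, unique continuation and Runge approximation freely. Other classical tools are stated where they are needed.

## 2. The linear theorem

We consider symmetric operators from functions to densities, with boundary operators, of the local form
$$Lv=-\partial_i(a^{ik}\partial_kv)+qv,\qquad Nv=\nu_ia^{ik}\partial_kv+\sigma v,\qquad (a^{ik})>0 .$$
Call $L$ *admissible* if it has no Dirichlet kernel. Then $G$ denotes its Dirichlet inverse and also the kernel of that inverse. A diffeomorphism $\Phi$ and a nowhere zero function $\beta$ *transform $L_2$ into $L_1$* if
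$$\beta L_1(\beta\, w\circ\Phi)=\Phi^*(L_2w)\quad\text{for all }w .$$
In that case $\Phi$ is conformal for the principal parts.

**Theorem C.** *Let $d\ge2$ and let $L_j$ be admissible on $\Sigma_j$. Suppose that for each $h\in C_c^\infty(\Gamma)$, the solutions with boundary value $h$ satisfy $N_1v_1=N_2v_2$ on $\Gamma$. Then there are a diffeomorphism $\Phi:\Sigma_1^\circ\to\Sigma_2^\circ$ and a function $\beta>0$ that transform $L_2$ into $L_1$. They extend smoothly to $\Gamma$, where $\Phi=\mathrm{id}$ and $\beta=1$. Any two solutions with the same Cauchy data $(v_j,N_jv_j)$ on $\Gamma$ satisfy $v_1=\beta\,v_2\circ\Phi$.*

Two elementary tools will be used repeatedly.

**Lemma 1.** *Let $L$ be admissible on a compact connected manifold $M$ with boundary. Let $\mathcal V$ be either $G(C_c^\infty(O))$ for a nonempty open $O\Subset M^\circ$, or the space of solutions with boundary values in $C_c^\infty(O)$ for a nonempty open $O\subset\partial M$.*

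*For $v\in\mathcal V$ one can prescribe simultaneously the 1-jets at finitely many interior points and the tangential 1-jet of $\partial_\nu v$ at a boundary point outside $\overline O$. At an interior point outside $\overline O$, the 2-jet is constrained only by $Lv=0$.*

*Proof.* Suppose $\mu(v)+\mu'(\nu_ia^{ik}\partial_kv)=0$ on $\mathcal V$, where $\mu$ and $\mu'$ are distributions supported at the given interior and boundary points. Solve $Lw=\mu$ with $w|_{\partial M}=-\mu'$. By Green's formula, $w$ vanishes on $O$ in the first case and has zero Cauchy data on $O$ in the second. By unique continuation, $w=0$ in $M^\circ\setminus\operatorname{supp}\mu$. Hence $\mu'=0$, and $\mu=Lw$ with $w$ of finite support.

The operator $L$ raises the order of a nonzero point-supported distribution by exactly two. So $\mu=0$ if its order is at most one, and $w$ has order zero if $\mu$ has order two. Both assertions follow by finite-dimensional duality. ∎

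**Solution charts.** Let $v_0,\dots,v_d$ be solutions with independent 1-jets at a point where $v_0\ne0$. Transform $L$ by a nowhere zero function equal to $v_0$ near that point, and use $X=(v_i/v_0)_{i=1}^d$ as coordinates. The new operator annihilates affine functions, so locally
$$L=-a^{ik}\partial_i\partial_k,\qquad\partial_ia^{ik}=0. \tag{1}$$
Suppose that $X,\tilde X$ are such charts and $v_i=\beta\,\tilde v_i\circ\Phi$, with $\Phi$ continuous. On the common domain of the two maps,
$$\text{the set where }\Phi=\tilde X^{-1}\circ X\text{ is open and closed.} \tag{2}$$

## 3. Proof of Theorems A and B from Theorem C

Continuity and smoothness in $f$ refer to finite-dimensional affine families. For Theorem B(2), $f$ stands for the pair $(t,f)$, and the directions $h$ below include $\partial_t$. Write $v_j^h=\partial_hu_j^f$, and let $L_j^f$ and $\gamma_j^f$ be the Jacobi operators and induced metrics.

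In Theorem A we may assume that $\Gamma$ is connected. Indeed, that case can be applied at each base solution $u_j^f$ with a component of $\Gamma$. The set $\mathcal U$ is connected, and it is open by Lemma 1.

**Step 1: the linearized data.** In Theorem B, the first variation formula shows that the fluxes $\nu\cdot\mathcal F_p$ agree on $\Gamma$ for all $f$. Differentiating in $f$ gives $N_1v_1^h=N_2v_2^h$ on $\Gamma$, where $Nv=\nu\cdot(\mathcal F_{pp}dv+\mathcal F_{pu}v)$.

In Theorem A, we have $\mathcal F_{g_j}=c_j^{d/2}\mathcal F_{g_0}$, and the 1-jets of $u_1^f,u_2^f$ agree on $\Gamma$. So the conormal Dirichlet-to-Neumann maps of $L_j^f$ satisfy
$$\Lambda_1=\kappa\Lambda_2\ \text{ on }\Gamma,\qquad\kappa=(c_1/c_2)^{d/2}(x,u_1^f(x)).$$
Both maps are symmetric, so $[\kappa,\Lambda_2]=0$ on $\Gamma$. The principal symbol of $\Lambda_2$ is the square root of a positive definite quadratic form. The principal symbol of the commutator therefore gives $d\kappa=0$, and Theorem C applies to $L_1^f$ and $\kappa L_2^f$.

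In both cases we obtain conformal maps $\Phi_f:(\Sigma_1^\circ,\gamma_1^f)\to(\Sigma_2^\circ,\gamma_2^f)$ with
$$v_1^h=\beta_f\,v_2^h\circ\Phi_f\quad\text{for all }h. \tag{3}$$

**Step 2: $\Phi_f$ and $\beta_f$ are jointly smooth, up to $\Gamma$.** Let $(f_k,x_k)\to(f,x)$ with $x$ interior, and suppose $\Phi_{f_k}(x_k)\to y\ne y':=\Phi_f(x)$. By Lemma 1, choose $h,h'$ supported away from $y$ such that

- $v_2^h(y')\ne0=v_2^{h'}(y')$;
- $v_2^{h'}(y)\ne0$ if $y$ is interior, and $\partial_\nu v_2^{h'}(y)\ne0$ otherwise.

Then $v_2^h/v_2^{h'}$ is bounded along $(f_k,\Phi_{f_k}x_k)$, whereas $v_1^h/v_1^{h'}$ is unbounded along $(f_k,x_k)$. This contradicts (3), so $\Phi$ is continuous.

Hence locally $\Phi_f=\tilde X_f^{-1}\circ X_f$, for solution charts depending smoothly on $f$. By (2), this also holds near points of $\Gamma$, using the boundary charts of Section 4.1. Smoothness of $\beta_f$ follows from (3).

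**Step 3: $\partial_h\Phi_f(x)=0$ whenever $v_1^h(x)=0$.** Fix $f$. Write $v^h=v_1^h$ and $Y^h=(d\Phi_f)^{-1}\partial_h\Phi_f$. Differentiating (3) gives
$$\partial_h\partial_ku_1-\beta\,(\partial_h\partial_ku_2)\circ\Phi=Y^hv^k+\alpha^hv^k$$
for some functions $\alpha^h$. The left side is symmetric in $h,k$, so
$$Y^hv^k+\alpha^hv^k=Y^kv^h+\alpha^kv^h. \tag{4}$$
The 1-jet of $v^k$ at a point is arbitrary. Thus $Y^h$ vanishes wherever the 1-jet of $v^h$ does, and therefore
$$Y^h=\mathsf B\,dv^h+\mathsf b\,v^h$$
for tensor fields $\mathsf B,\mathsf b$ independent of $h$. These are smooth up to $\Gamma$. They vanish on $\Gamma$, because all $Y^h$ do. Taking $v^h(x)=v^k(x)=0$ in (4) shows that $\mathsf B$ is symmetric. We must prove that $\mathsf B=0$.

Each variation $\partial_h\gamma_j$ has the form $dv_j^h\odot\theta_j+v_j^h\Theta_j$, with $\theta_j,\Theta_j$ independent of $h$. Differentiating the conformality of $\Phi_f$ and using (3), we find that the Lie derivative satisfies
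$$\mathcal L_{Y^h}\gamma_1\equiv dv^h\odot\theta+v^h\Theta\quad\text{modulo multiples of }\gamma_1, \tag{5}$$
with $\theta,\Theta$ independent of $h$.

By Lemma 1, choose $v^h$ with zero 1-jet and arbitrary trace-free Hessian $H$ at a point. Then (5) says that $\mathsf BH+H\mathsf B$ is scalar. Diagonalize $\mathsf B$ and take $H$ off-diagonal. The eigenvalues satisfy $\lambda_i+\lambda_k=0$ for $i\ne k$. If $d\ge3$, this gives $\mathsf B=0$.

If $d=2$, it shows that $\mathsf B$ is trace-free. In an isothermal coordinate $z$ we then have $Y^z=\kappa v_z+\mathsf b^zv$, where the complex function $\kappa$ determines $\mathsf B$. The Jacobi equation reads $v_{z\bar z}=\mu v_z+\bar\mu v_{\bar z}+\mu_0v$. By the $d\bar z^2$ component of (5), $\partial_{\bar z}Y^z$ is a combination of $v_{\bar z}$ and $v$ alone. Comparing coefficients of $v_z$ gives
$$\partial_{\bar z}\kappa+\mu\kappa=0 .$$
So $\kappa$ is locally a nowhere zero smooth multiple of a holomorphic function. It vanishes on $\Gamma$, hence everywhere.

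**Step 4: the ambient map.** Put
$$\pi_1(f,x)=(x,u_1^f(x)),\qquad\pi_2(f,x)=(\Phi_fx,\,u_2^f(\Phi_fx)).$$
Near any $(f,x)$, both maps are submersions on a large enough finite-dimensional family. By Step 3 and (3), $\ker d\pi_1\subset\ker d\pi_2$. Hence locally $\pi_2=F\circ\pi_1$ for a local diffeomorphism $F$. Its germ does not change when the family is enlarged. These germs continue one another along every path in the variables $(f,x)$.

By Lemma 1, the tangent planes of the graphs through a given point fill an open set. On each such plane, $Q=F^*g_2$ is a multiple of $g_1$. If $Q=\lambda g_1$ on a hyperplane $\ker\xi$, then $Q-\lambda g_1=\xi\odot\xi'$. Since $n\ge3$, $\lambda$ is then the second smallest eigenvalue of $Q$. So there are at most two such hyperplanes unless $Q=\lambda g_1$. It follows that $F^*g_2=e^{2\sigma}g_1$.

The graphs are minimal for both $g_1$ and $e^{2\sigma}g_1$. By the conformal change formula for mean curvature, $d\sigma$ annihilates their unit normals, which fill an open set. Thus $d\sigma=0$, and
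$$F^*g_2=\lambda_0\,g_1 \tag{6}$$
with one constant $\lambda_0$ for all the germs.

**Step 5: Theorem B.** By (3), $F$ takes a compactly supported graph variation $v$ to the variation $(v/\beta)\circ\Phi^{-1}$. By (6), it multiplies the second variation of area by $\lambda_0^{d/2}$. By Theorem C, it preserves that second variation. So $\lambda_0=1$.

The germs at $f=0$ glue to a local isometry near the first graph, which maps that graph diffeomorphically onto the second. As in the tubular neighbourhood theorem, it is injective on a smaller neighbourhood. This proves (1). In (2), the bijection $(x,t)\mapsto(\Phi_{(t,0)}x,t)$ agrees locally with $F$, so it is an isometry.

**Step 6: Theorem A.** Now $F^*g_0=e^{2\omega}g_0$ for some function $\omega$. By Step 2, $F$ is smooth up to an open piece of $\Gamma\times\mathbb R$. It fixes that piece pointwise, because $\pi_1=\pi_2$ over $\Gamma$. Hence $\omega=0$ and $dF=I$ there. That piece has the same mean curvature for $F^*g_0$ as for $g_0$, so also $d\omega=0$ there.

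For $n\ge3$, the conformal transformation laws of the Levi-Civita connection and the Schouten tensor form a closed first-order system for $(F,dF,d\omega)$. By uniqueness for ODEs along paths, every germ $F$ is the identity. Thus $u_1^f=u_2^f$, and (6) gives $c_2=\lambda_0c_1$ on $\mathcal U$. ∎

## 4. Reduction of Theorem C to a local statement

**Proposition 2.** *Let $L_j$ be admissible on compact connected manifolds $M_j$ with boundary, of dimension $d\ge2$. Identify interior charts in which both operators have the form (1). Let $W$ be an open ball with closure in the chart. If $L_1=L_2$ on $W$ and $G_1=G_2$ on $W\times W$, then $L_1=L_2$ near every $x_0\in\partial W$.*

We prove this in Sections 5 and 6. Here we deduce Theorem C from it.

### 4.1. A common cap

Fix $p\in\Gamma$. Choose data $h_0,\dots,h_d$ such that, near $p$, $h_0=1$, the functions $h_1,\dots,h_{d-1}$ are boundary coordinates, and $h_d=0$. By Lemma 1 we can arrange that the $L_1$-solution with data $h_d$ has positive inward derivative at $p$. By hypothesis, the same then holds for $L_2$.

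We obtain solution charts with values in $\{x_d\ge0\}$ which agree on the boundary. The conormal flux of $w=v/v_0$ is $v_0Nv-vNv_0$. Thus equality of Cauchy data now means equality of $w$ and of $a_j^{dk}\partial_kw$. Taking $w=x_k$ gives $a_1^{dk}=a_2^{dk}$ at $x_d=0$.

We use the standard factorization of an elliptic operator at the boundary [LU; T, Ch. III]. There are smooth families $B_j(x_d)$ of tangential pseudodifferential operators of order one such that, modulo smoothing operators, $B_j(0)$ is the map $w|_{x_d=0}\mapsto\partial_dw|_{x_d=0}$ on solutions, and
$$a_j^{dd}(\partial_dB_j+B_j^2)+2a_j^{d\alpha}\partial_\alpha B_j+a_j^{\alpha\beta}\partial_\alpha\partial_\beta\equiv0\qquad(\alpha,\beta<d). \tag{7}$$
In particular, $B_1(0)\equiv B_2(0)$.

Suppose that at $x_d=0$ the normal derivatives of $a_1-a_2$ of order $<m$ vanish, and those of $B_1-B_2$ of order $\le m$ are smoothing. Then $\partial_d^m(a_1-a_2)^{dk}=0$ there. This was shown above for $m=0$, and it follows from (1) for $m\ge1$. Apply $\partial_d^m$ to (7) and subtract:
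$$a_1^{dd}\,\partial_d^{m+1}(B_1-B_2)+\partial_d^m(a_1-a_2)^{\alpha\beta}\partial_\alpha\partial_\beta\equiv0 .$$
The first term has order one. So the second vanishes, and the first is smoothing. By induction, $a_1$ and $a_2$ have the same Taylor series at $x_d=0$.

Extend both by the same coefficients to $x_d<0$. Attach the cap $E=\{-\eta(x')<x_d<0\}$, where $\eta\ge0$ is a bump function that is positive exactly on a small ball about $p$. For small $\eta$, the operators on the enlarged manifolds $M_j$ are still admissible.

Let $f\in C_c^\infty(E)$. The trace of $G_1f$ on $\partial\Sigma_1$ lies in $C_c^\infty(\Gamma)$. Replace $G_1f|_{\Sigma_1}$ by the $L_2$-solution on $\Sigma_2$ with that trace. The Cauchy data match, so the resulting function is $G_2f$. Hence $G_1=G_2$ on $E\times E$.

### 4.2. Continuation

Fix a ball $O\Subset E$, and consider the pairs $(v,\tilde v)=(G_1f,G_2f)$ with $f\in C_c^\infty(O)$. Call $x\in M_1^\circ$ *matched* if near $x$ there are a local diffeomorphism $\Phi$ into $M_2^\circ$ and a function $\beta$ that transform $L_2$ into $L_1$, with $v=\beta\,\tilde v\circ\Phi$ for all pairs. By Lemma 1, $\Phi$ and $\beta$ are unique, and $\Phi$ is injective on the matched set.

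Let $\mathcal W$ be the component of the matched set containing $E$. On $\mathcal W\times\mathcal W$,
$$G_1(x,x')=\beta(x)\beta(x')G_2(\Phi x,\Phi x'), \tag{8}$$
since the difference is annihilated by $L_1$ in each variable and vanishes on $E\times E$.

Suppose $\mathcal W\ne M_1^\circ$. Then some coordinate ball in $\mathcal W$ touches $\partial\mathcal W$ at an interior point $x_0$. Take $x_k\to x_0$ in this ball with $\Phi x_k\to y_0\in M_2$. By injectivity, $y_0\notin E$.

*The point $y_0$ is interior.* Suppose not. Choose a pair with $v_0(x_0)\ne0$ and $\partial_\nu\tilde v_0(y_0)\ne0$. For every pair, the ratios $w=v/v_0$ and $\tilde w=\tilde v/\tilde v_0$ are smooth near $x_0$ and $y_0$, and
$$d\tilde w(\Phi x_k)=dw(x_k)\circ d\Phi(x_k)^{-1}.$$
The ratios $w$ include coordinates at $x_0$. So the conformal linear maps $d\Phi(x_k)^{-1}$ converge, and their limit is conformal or zero.

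The equation $\operatorname{div}(\tilde v_0^2a_2\,d\tilde w)=0$ gives $a_2(d\tilde v_0,d\tilde w)=0$ at $y_0$. So the limit has a kernel, and must be zero. Therefore $d\tilde w(y_0)=0$ for all pairs. On the boundary $\tilde w=\partial_\nu\tilde v/\partial_\nu\tilde v_0$, so this contradicts Lemma 1.

*The point $x_0$ is matched.* By Lemma 1, a generic choice of $d+1$ pairs gives solution charts at both $x_0$ and $y_0$. By (2), in these charts $(\Phi,\beta)=(\mathrm{id},1)$ on a small ball in $\mathcal W$ touching $x_0$. By (8) and Proposition 2, the operators agree near $x_0$. By unique continuation, so do the pairs. Thus $x_0\in\mathcal W$, a contradiction.

So $\mathcal W=M_1^\circ$. Exchanging the two manifolds gives an inverse of $\Phi$. Since $(\Phi,\beta)=(\mathrm{id},1)$ on $E$, the map $\Phi$ takes $\Sigma_1^\circ$ onto $\Sigma_2^\circ$, and the transformation preserves Cauchy data near $p$. Unique continuation gives the last assertion of Theorem C. By Lemma 1, that assertion determines $(\Phi,\beta)$, which is therefore independent of $p$. This proves Theorem C. ∎

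## 5. The transfer operator

We begin the proof of Proposition 2. Write $B_R=\{|x|<R\}$, and let $\|\cdot\|_U$ be the $L^2(U)$ norm. A *solution* means an $L_1$-solution unless stated otherwise. Constants in this section are independent of the large parameter $k$ and of the functions being estimated.

We may change coordinates affinely and multiply both operators by a common constant. Arrange that $a_1(x_0)=I$, and replace $W$ by a smaller round ball touching $x_0$. Put
$$a=a_1,\qquad b=\frac{\operatorname{tr}a_1}{\operatorname{tr}a_2}\,a_2,\qquad\delta=b-a .$$
It suffices to show that $\delta=0$ near $x_0$. Indeed, then $a_2=\kappa a_1$, and (1) gives $d\kappa=0$, so $\kappa=1$.

Dilate about $x_0$, and place $x_0$ at $\mathbf e_1=(1,0,\dots,0)$ with $W\subset\{x_1<1\}$. For fixed $N$ and $M$, a strong enough dilation makes $a,b$ arbitrarily close to $I$ in $C^M(\overline B_{4N})$, and gives
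$$W\supset B_1\cup\big(B_{4N}\cap\{x_1<3/4\}\big).$$

### 5.1. Weights

Call $\varphi$ *$a$-convex* if $d\varphi\ne0$ and, in the metric $a^{-1}$, its Hessian has positive trace on every 2-plane containing $\nabla\varphi$. The sign of this trace is conformally invariant. Call $\psi$ *$b$-concave* if $-\psi$ is $b$-convex.

If $U$ is bounded and $\varphi$ is $a$-convex on $\overline U$, Hörmander's Carleman estimate [H, §8.3] states that
$$k^{3/2}\|e^{k\varphi}w\|_U\le C\|e^{k\varphi}L_1w\|_U,\qquad w\in C_c^\infty(U),\quad k\ge k_0 .$$
The same holds for $b$ and $L_2$. We use two consequences. The first follows by duality, and the second by a cutoff and Caccioppoli's inequality.

- **(W1)** If $\varphi$ is $a$-convex on $\overline U$, then $L_1u=f$ can be solved in $U$ with $\|e^{-k\varphi}u\|_U\le C\|e^{-k\varphi}f\|_U$.
- **(W2)** If $\psi$ is $b$-concave on $\overline Y$ and $Y'$ is a neighbourhood of $\partial Y$, then $L_2$-solutions on $Y\cup Y'$ satisfy $\|e^{-k\psi}w\|_Y\le C\|e^{-k\psi}w\|_{Y'}$.

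### 5.2. Construction

Let $O$ be the ball of radius $N/4$ about $-3N\mathbf e_1$. It lies in $W$.

**Lemma 3.** *Fix $R>4$. Take $N$ large, and then a strong enough dilation. For every solution $v\in L^2(B_{2N})$ there is a unique $L_2$-solution $Tv$ on $B_R$ that equals $v$ on $B_1$. Moreover, $\|Tv\|_{B_R}\le C\|v\|_{B_{2N}}$.*

*Proof.* Uniqueness follows from unique continuation. Normalize $\|v\|_{B_{2N}}=1$. We first use quantitative Runge approximation, as in [RS].

For $g\in L^2(B_1)$ put $w=G_1g$. Integration by parts with a cutoff gives $|\int vg|\le C\|w\|_{B_{2N}\setminus B_N}$. The three-ball inequality [ARRV], applied along chains of balls in $B_{4N}\setminus\overline B_{N/2}$, bounds this by $C\|w\|_O^\theta\|g\|^{1-\theta}$. By scale invariance, $\theta\in(0,1)$ depends only on $d$. With $\Theta=(1-\theta)/\theta$, we get
$$\Big|\int vg\Big|\le C\big(e^{-k}\|g\|_{B_1}+e^{\Theta k}\|G_1g\|_O\big).$$
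By the Hahn–Banach theorem, there are $f_k\in L^2(O)$ with
$$\|v-G_1f_k\|_{B_1}\le Ce^{-k},\qquad\|f_k\|_O\le Ce^{\Theta k}.$$
Since $G_1f_k=G_2f_k$ on $B_1$, the function $w_k=G_2(f_{k+1}-f_k)$ is $O(e^{-k})$ in $L^2(B_1)$. It is $O(e^{\Theta k})$ in $L^2(B_{2N})$.

Take $\psi=F(\log|y|)$ for $|y|\ge1/4$, where $F'>0>F''$, $F>-1$, $F(\log R)<0$ and $F\to\infty$. This weight is $b$-concave when $b$ is close to $I$. Choose $N$ with $F(\log N)>\Theta$. By (W2), $\|e^{-k\psi}w_k\|\le C$ on $\{1/2<|y|<3N/2\}$. So $w_k$ decays geometrically in $L^2(B_R)$, and we set $Tv=\lim G_2f_k$. ∎

By uniqueness, $T$ is linear and fixes affine functions. Also $Tv=v$ on $W\cap B_R$, and $TG_1f=G_2f$ for $f$ supported in $O$.

### 5.3. Carriers

Let $\mathcal H$ be the space of solutions on $B_{5N/2}$. A compact set $K\subset B_{5N/2}$ is a *carrier at* $y\in B_R$ if, for every neighbourhood $U$ of $K$, there are a neighbourhood $U'$ of $y$ and a constant $C$ such that
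$$\|Tv\|_{U'}\le C\|v\|_U\qquad(v\in\mathcal H).$$
Let $K_y$ be the intersection of all carriers at $y$ that are star-shaped about $y$. The ball $\overline B_{2N}$ is one of them.

**Lemma 4.** *The set $K_y$ is a carrier at $y$, and it is upper semicontinuous in $y$. If $y\in W$, then $K_y=\{y\}$. If $y_1>1/2$, then $K_y\subset\{x_1\ge1/2\}$.*

*Proof.* Put $K^\eta=K+\overline B_\eta$. We claim that $K$ is a carrier at $y_0$ exactly when the following holds for every small $\eta$: for $y$ near $y_0$, the function $G_2(\cdot,y)|_O$ extends to a solution $w_y$ on $M_1\setminus K^\eta$ that vanishes on $\partial M_1$ and is locally bounded uniformly in $y$.

If $K$ is a carrier, then $Tv(y)=\int g_yv$ with $g_y$ bounded in $L^2(K^\eta)$, and we take $w_y=G_1g_y$. Conversely, put $g_y=L_1((1-\chi)w_y)$, where $\chi$ is a cutoff equal to one near $K^\eta$. Then $Tv(y)=\int g_yv$ for $v\in G_1(C_c^\infty(O))$, and hence for all $v\in\mathcal H$ by Runge approximation. This proves the claim.

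For two carriers that are star-shaped about $y_0$, the complement of $K_1^\eta\cup K_2^\eta$ is connected. So their extensions agree there, and $K_1\cap K_2$ is a carrier. By compactness, $K_{y_0}$ is a carrier. For $y$ near $y_0$, the set $K_{y_0}^\eta$ is a carrier at $y$ and is star-shaped about $y$. This gives upper semicontinuity.

The assertion for $y\in W$ is clear. If $y_1>1/2$, then $G_2(\cdot,y)$ is itself a solution on $B_{4N}\cap\{x_1<1/2\}$. This set meets $M_1\setminus\overline B_{2N+\eta}$ in a connected set containing $O$. The two extensions therefore glue, and $\overline B_{2N}\cap\{x_1\ge1/2\}$ is a carrier. ∎

If $U\Subset B_{5N/2}$ is convex and open, Runge approximation extends $T$ continuously to all solutions on $U$. The resulting $L_2$-solutions are defined on the open set $\{y:K_y\subset U\}$.

**Lemma 5 (comparison).** *Let $U$ be as above, and let $Y\Subset B_R$ be open, with $K_y\subset U$ for $y\in\overline Y$. Let $\varphi$ be $a$-convex on $\overline U$, and let $\psi$ be $b$-concave on $\overline Y$. Suppose $\max_{K_y}\varphi\le\psi(y)$ for $y\in\partial Y$. Then, for each $y_0\in Y$, the set $\{x\in\overline U:\varphi(x)\le\psi(y_0)\}$ is a carrier at $y_0$.*

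*Proof.* Cover $\partial Y$ by finitely many neighbourhoods from the definition of a carrier, and apply (W2). For each $\eta>0$ this gives $\|e^{-k\psi}Tw\|_Y\le Ce^{k\eta}\|e^{-k\varphi}w\|_U$ for solutions $w$ on $U$. So, on a neighbourhood $U'$ of $y_0$,
$$\|Tw\|_{U'}\le Ce^{k(\psi(y_0)+2\eta)}\|e^{-k\varphi}w\|_U. \tag{9}$$

Any neighbourhood $U_1$ of the proposed carrier contains $\overline U\cap\{\varphi\le c'\}$ for some $c'>c>\psi(y_0)$. Let $\chi=1$ on $\{\varphi\le c\}$ and $\chi=0$ on $\{\varphi\ge c'\}$. Given $v\in\mathcal H$, use (W1) to solve $L_1u_k=L_1(\chi v)$ with
$$\|e^{-k\varphi}u_k\|_U\le Ce^{-kc}\|v\|_{U_1}.$$
The solutions $v_k=\chi v-u_k$ satisfy $\|v_{k_0}\|_U\le C\|v\|_{U_1}$ and
$$\|e^{-k\varphi}(v_{k+1}-v_k)\|_U\le Ce^{-kc}\|v\|_{U_1},\qquad\|e^{-k\varphi}(v-v_k)\|_U\le C_ve^{-kc}.$$
Take $2\eta<c-\psi(y_0)$. By (9), $Tv=Tv_{k_0}+\sum_{k\ge k_0}T(v_{k+1}-v_k)$ on $U'$, and the sum has norm at most $C\|v\|_{U_1}$. ∎

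**Lemma 6.** *Given $\eta>0$, take $R$ large, then $N$ as in Lemma 3, and then any strong enough dilation. Then $K_y\subset y+B_\eta$ for $|y|\le3$.*

*Proof.* We may assume $y_1\ge3/4$. Put
$$p=y-y_1\mathbf e_1\pm y_1\mathbf e_2,\qquad\varphi_0(x)=-\frac{x_1}{|x-p|^2}.$$
The function $\varphi_0$ is a linear function composed with an inversion. So its Euclidean Hessian has zero trace on planes containing its gradient.

Let $U=B_{9N/4}\cap\{x_1>1/8\}$ and $Y=B_{R-1}\cap\{x_1>1/4\}$. On $U$ we have $-8\le\varphi_0<0$. For small $\sigma>0$ set
$$\varphi=\varphi_0+\sigma\varphi_0^2/200,\qquad\psi=\varphi_0-\sigma\varphi_0^2/200+\sigma .$$
After a strong dilation, these are $a$-convex and $b$-concave respectively. On the flat part of $\partial Y$, the carriers are the points themselves, and $\varphi\le\psi$. On the round part, $\psi\ge\sigma/3\ge\sup_U\varphi$ if $R$ is large.

By Lemma 5, the convex set $\overline U\cap\{\varphi_0\le\varphi_0(y)+\sigma\}$ is a carrier at $y$, for either sign. As $\sigma\to0$, the two sublevel sets tend to the balls of radius $y_1$ about $y\pm y_1\mathbf e_2$. These balls meet only at $y$. All the choices are uniform in $y$. ∎

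## 6. Shrinking the carriers

### 6.1. The radii

From now on, let $Y=\{1/2<|y|<3\}$ and $t(y)=1-1/|y|$. For $0<s\le1$ and $0<t_1\le1/6$, define
$$\rho_s(u)=s\log(1+e^{u/s}),\qquad r=\varepsilon^2\rho_s(t-t_1)^\ell,\qquad\tau=\ell\,\frac{\rho_s'}{\rho_s}(t-t_1),\qquad h=r\tau .$$
The function $\rho_s$ is log-concave and satisfies
$$\rho_s(u)\ge u,\qquad0<\rho_s'\le1,\qquad\frac{\rho_s'}{\rho_s}(u)\ge\frac c{s+u_+},\qquad\frac{|\rho_s^{(j)}|}{\rho_s}\le C_j\Big(\frac{\rho_s'}{\rho_s}\Big)^j.$$
Fix $\ell=\ell(d)\ge d+18$ so large that $\tau\ge9$. Then
$$|\partial^\alpha r|\le C_\alpha r\tau^{|\alpha|},\qquad r\le h\le C\varepsilon^2,\qquad h^2\le C\varepsilon^2r. \tag{10}$$

The remaining parameters are chosen in the following order.

1. Take $\varepsilon=\varepsilon(d)$ small.
2. If $s=1$ or $|y|\ge3/2$, then $r$ has a positive lower bound independent of $s$ and $t_1$. Apply Lemma 6 with $\eta$ equal to a quarter of that bound.
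3. Fix the dilation. It is taken so strong that, in particular, $\|a-I\|_{C^M(\overline B_{4N})}\le\varepsilon$ for a large $M=M(d)$.
4. Choose $t_1$ last.

The constants $c$, $C$ and those in $O(\cdot)$ depend only on $d$. Constants $C_*$ may depend on everything except $s$ and $t_1$.

If a metric $g$ is sufficiently $C^2$-close to the Euclidean one, then
$$r^{-2}g\ \text{ has sectional curvature at most }-c\,rh. \tag{11}$$
Indeed, the curvature of a plane $\Pi$ is
$$r^2\big(K_g+\operatorname{tr}_\Pi\operatorname{Hess}\log r-|(\nabla\log r)^\perp|^2\big)\le r^2K_g+rh\big(\operatorname{tr}_\Pi\operatorname{Hess}t-9|(\nabla t)^\perp|^2\big),$$
where $\perp$ denotes the component normal to $\Pi$. In the Euclidean metric, with $\hat y=y/|y|$, the last bracket equals
$$|y|^{-3}(-1+3|\hat y^\perp|^2)-9|y|^{-4}|\hat y^\perp|^2\le-1/27 .$$

Put $S(y)=r(y)a(y)^{1/2}$ and $A_y=y+S(y)\overline B_1$. We shall prove the following statement for every $s$:
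$$K_y\subset A_y\quad\text{and}\quad|\partial^\alpha\delta(y)|\le r(y)^{(d+1)/2}\qquad(y\in\overline Y,\ |\alpha|\le6). \tag{$P_s$}$$
Note that $(P_s)$ implies $\partial^\alpha\delta=O(\varepsilon r)$.

### 6.2. Strict inclusion

**Lemma 7.** *If $(P_s)$ holds, then $K_y\subset\operatorname{int}A_y$ for all $y\in\overline Y$.*

*Proof.* On $\partial Y$ this follows from Lemmas 4 and 6. Fix $y_0\in Y$, and use the coordinates $S(y_0)^{-1}(\,\cdot-y_0)$, so that $A_0=\overline B_1$. In this proof, $r$ and $h$ denote their values at $y_0$. Let $\varrho$ be the radius function divided by $r$. Put $p=\nabla\varrho(0)=O(h)$ and $\varrho''=\nabla^2\varrho(0)=O(h^2)$.

In these coordinates $A_y=y+\tilde S(y)\overline B_1$, where, at $0$,
$$\tilde S=I,\qquad\partial_u\tilde S=(p\cdot u)I+O(\varepsilon r),\qquad\partial_u^2\tilde S=\varrho''[u,u]I+O(\varepsilon rh)$$
for unit vectors $u$. After a constant rescaling, the metrics $a^{-1},b^{-1}$ are $I+O(\varepsilon r)$ on $\overline B_1$, and their Christoffel symbols are $O(\varepsilon r)$. Also $\Gamma_a(\omega)-\Gamma_b(0)=O(\varepsilon r^2)$ for $|\omega|=1$.

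Fix a unit vector $\omega$. We show that $\omega\notin K_0$. Define
$$P_0=(p\cdot\omega)I-p\otimes\omega-\omega\otimes p,\qquad P=P_0+\omega_k\Gamma_a^k(\omega)+C_1\varepsilon rh\,I,$$
$$\varphi(x)=\omega\cdot(x-\omega)+\tfrac12P[x-\omega,x-\omega].$$
The trace of $P_0$ vanishes on planes containing $\omega$. So $\varphi$ is $a$-convex at $\omega$ for a suitable $C_1=C_1(d)$.

On $\overline B_1$, the function $\varphi$ has its only maximum at $\omega$, and this maximum is nondegenerate on the sphere. Hence
$$H(y)=\max_{A_y}\varphi=\max_{|z|=1}\varphi(y+\tilde S(y)z)$$
is smooth near $0$, with $H(0)=0$ and $\nabla H(0)=\omega+p+O(\varepsilon r)$. Let $f(y,z)$ be the function being maximized. At $(0,\omega)$, for unit vectors $u$ and $w\perp\omega$,
$$f_{yy}[u,u]=P[u,u]+2(p\cdot u)P_0[u,\omega]+\varrho''[u,u]+O(\varepsilon rh),$$
$$f_{yz}[u,w]=P_0[u,w]+O(\varepsilon r),\qquad f_{zz}=-I+O(h).$$
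Let $\pi$ be the projection onto $\omega^\perp$. Using $H''=f_{yy}-f_{yz}f_{zz}^{-1}f_{zy}$ and $P_0\omega=-p$, we get
$$\operatorname{Hess}_bH(0)[u,u]=P_0[u,u]-2(p\cdot u)^2+\varrho''[u,u]+|\pi P_0u|^2+O(\varepsilon rh).$$

Take the trace on a plane $\Pi$ containing $\omega+p$. Passing to the $b$-gradient and the $b$-trace changes the result only by $O(\varepsilon rh)$. The terms contribute as follows.

- The first gives $-2|p^\perp|^2$, since the components normal to $\Pi$ of $\omega$ and $p$ are opposite.
- The second gives $-2|p|^2+2|p^\perp|^2$.
- The fourth gives $|p|^2+O(h^3)$. Indeed, $\Pi$ is $O(h)$-close to a plane with orthonormal basis $\omega,w$, and $|\pi P_0\omega|^2+|\pi P_0w|^2=|\pi p|^2+(p\cdot\omega)^2$.

The total is $\operatorname{tr}_\Pi\varrho''-|p|^2+O(\varepsilon rh)$. Its main part is a sectional curvature of $\varrho^{-2}dy^2$ at $0$. By (11) with the constant metric $a(y_0)^{-1}$, this is at most $-c\,rh$. So $H$ is $b$-concave at $0$.

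Take $F$ convex with $F'>0$, equal to the identity near $[0,\infty)$, and with $F''/F'$ large below a small negative level. Then $F\circ\varphi$ is $a$-convex on some ball $\overline B_{1+\kappa}$. Apply Lemma 5 to $F\circ\varphi$ and to
$$\psi=H+\kappa'(|y|^2-\sigma^2)\quad\text{on }B_\sigma,$$
with $\kappa'$ small and then $\sigma$ small. It shows that $\overline B_{1+\kappa}\cap\{\varphi\le-\kappa'\sigma^2\}$ is a carrier at $0$. This set omits $\omega$. It is star-shaped about $0$, because $x\cdot\nabla\varphi>0$ wherever $\varphi\ge-1/2$. ∎

### 6.3. A uniform estimate

Assume $(P_s)$, and let $\mathbb S=\partial B_1$. For a solution $v$, put $V(y,z)=v(y+S(y)z)$ for $z\in\mathbb S$. By Lemma 7, we can apply $T$ to the Poisson kernel of $A_y$. This gives $m\in C^\infty(Y\times\mathbb S)$ such that
$$Tv(y)-v(y)=\langle m(y),V(y)\rangle_{L^2(\mathbb S)}. \tag{12}$$
We have $m=0$ for $|y|<1$. Since $T$ fixes affine functions, $m(y)$ contains only spherical harmonics of degree at least two.

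**Lemma 8.** *If $(P_s)$ holds, then*
$$\int_{Y\cap B_2}r^{2-d}\|m(y)\|_{L^2(\mathbb S)}^2\,dy\le C_* .$$

*Proof.* **Notation.** Let $\theta\Psi^k$ be the class of families $Q(y)$ of scalar pseudodifferential operators of order $k$ on $\mathbb S$ such that $\partial_y^\alpha Q=O(\theta\tau^{|\alpha|})$ in the seminorms of that order. In this proof, $O(\theta)$ denotes functions of $y$ with the same bounds. Only a fixed finite number of seminorms and derivatives is used, and at most six derivatives fall on $\delta$.

Identify $Y\times\mathbb S$ with the unit sphere bundle of $\hat g=r^{-2}a^{-1}$, using the orthonormal frame $e_i=S\mathbf e_i\cdot\partial_y$. We use the Liouville measure, which is comparable to $r^{-d}\,dy\,dz$. Put
$$\zeta_i=-e_i\log r=O(h),\qquad M_i=(\zeta\cdot z)\partial_{z_i}-z_i\,\zeta\cdot\partial_z .$$
By the formula for a conformal change of connection, the horizontal lift of $e_i$ is
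$$Z_i=e_i-M_i+\big(\text{an infinitesimal rotation of size }O(\varepsilon r)\big).$$
Let $D_i$ and $\mathcal N$ be the operators on $\mathbb S$ obtained by applying $\partial_{z_i}$ and $z\cdot\partial_z$ to the Euclidean harmonic extension. Put $\Lambda=1+\mathcal N$.

**The equation for $m$.** The function $z\mapsto v(y+Sz)$ solves a nondivergence equation in $B_1$. Its coefficients differ from $I$ by $O(\varepsilon r)$, together with their $z$-derivatives. The map from boundary values to boundary gradients is a first-order pseudodifferential operator, and its parametrix construction shows that it depends smoothly on the coefficients [T, Ch. III]. The chain rule therefore gives
$$Z_iV=\mathcal A_iV,\qquad\mathcal A_i\in D_i-\zeta_i\mathcal N-M_i+\varepsilon r\Psi^1 .$$
Hence $e_i\langle u,V\rangle=\langle(Z_i+\mathcal A_i^*)u,V\rangle$ for every smooth $u$. With $\hat b=a^{-1/2}ba^{-1/2}=I+O(\varepsilon r)$, we also have
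$$r^2b^{ik}\partial_i\partial_k=\hat b^{ik}e_ie_k+(\zeta_i+O(\varepsilon r))e_i .$$
Applying this operator to (12) gives $\langle\mathcal Pm,V\rangle=-r^2\delta^{ik}\partial_i\partial_kv(y)$, where
$$\mathcal P=\hat b^{ik}(Z_i+\mathcal A_i^*)(Z_k+\mathcal A_k^*)+(\zeta_i+O(\varepsilon r))(Z_i+\mathcal A_i^*).$$
Interior estimates give $r^2|\nabla^2v(y)|\le C\|V(y)\|_{L^2(\mathbb S)}$. The traces $V(y)$ of $v\in\mathcal H$ are dense in $L^2(\mathbb S)$, as one sees by solving on slightly larger ellipsoids and using Runge approximation. Thus
$$\|\mathcal Pm(y)\|_{L^2(\mathbb S)}\le C|\delta(y)|. \tag{13}$$

On harmonic functions, with summation over $i$,
$$D_iD_i=0,\qquad(\zeta_i\mathcal N+M_i)D_i=0,\qquad[D_i,\zeta_i\mathcal N]=\zeta\cdot D,\qquad[D_i,M_i]=(1-d)\,\zeta\cdot D .$$
Move all factors $Z_i$ in $\mathcal P$ to the right. Modulo $\varepsilon r\Psi^2$, which contains $h^2\Psi^2$ by (10), the part with no $Z_i$ is the adjoint of
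$$[Z_i,\mathcal A_i]+\mathcal A_i\mathcal A_i+\zeta\cdot D\equiv\big((1-d)+(d-2)+1\big)\,\zeta\cdot D=0 .$$
Consequently,
$$\mathcal P=\mathcal L+2\mathcal X+\mathcal E,\qquad\mathcal L=-Z_i^*\hat b^{ik}Z_k,\qquad\mathcal X=D_i^*Z_i,\qquad\mathcal E\in h\Psi^1Z+\varepsilon r\Psi^2. \tag{14}$$
Here $Z$ stands for any of the $Z_i$, and finite sums are understood.

**The positive commutator.** Let $X=z_iZ_i=X_++X_-$ be the geodesic vector field, split into the parts that raise and lower the spherical degree. For compactly supported $u$ of degree $j$, the localized Pestov identity [PSU] states that
$$(2j+d)\|X_+u\|^2-(2j+d-4)\|X_-u\|^2=\|Zu\|^2-(\hat R\nabla^vu,\nabla^vu).$$
Here $\|Zu\|^2=\sum_i\|Z_iu\|^2$ is the full horizontal energy, including $\|Xu\|^2$. The symbol $\nabla^v$ denotes the vertical gradient, and $\hat R$ is the curvature operator of $\hat g$.

In degree $j$ we have $\mathcal X=(2j+d)X_+$ and $\mathcal X^*=-(2j+d-2)X_-$. Therefore
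$$\|\mathcal Xu\|^2-\|\mathcal X^*u\|^2=(2j+d)\big(\|Zu\|^2-(\hat R\nabla^vu,\nabla^vu)\big)-4\|X_-u\|^2 .$$
Use $\|X_-u\|\le\|Zu\|$, the bound (11), and the eigenvalue $j(j+d-2)$ of the spherical Laplacian. Summing over $j$, for $u$ containing only degrees $j\ge2$, we obtain
$$([\mathcal X^*,\mathcal X]u,u)\ge c\,\mathcal Q(u),\qquad\mathcal Q(u)=\|\Lambda^{1/2}Zu\|^2+\|(rh)^{1/2}\Lambda^{3/2}u\|^2. \tag{15}$$

**The other commutators.** The operators obey the rules
$$[\theta\Psi^k,\theta'\Psi^l]\subset\theta\theta'\Psi^{k+l-1},\qquad[Z_i,\theta\Psi^k]\subset h\theta\Psi^k,$$
$$[Z_i,Z_k]\in O(h)Z+h^2\Psi^1,\qquad Z_i^*=-Z_i+O(h).$$
So $\mathcal E^*$ lies in the same class as $\mathcal E$, and $\mathcal X^*\in\Psi^1Z+h\Psi^1$. The Leibniz rule gives two further facts.

- The commutators $[\mathcal L,\Psi^1Z]$ and $[\Psi^1Z+h\Psi^1,\,h\Psi^1Z]$ lie in $h\Psi^1ZZ+h^2\Psi^2Z+h^3\Psi^3$.
- The commutators of $\varepsilon r\Psi^2$ with $\mathcal L$, with $\Psi^1Z$ and with $h\Psi^2$ lie in $\varepsilon r\Psi^2Z+\varepsilon rh\Psi^3$.

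Since $\mathcal L^*=\mathcal L$, it follows from (10) and (14) that
$$[\mathcal P^*,\mathcal P]-4[\mathcal X^*,\mathcal X]\in h\Psi^1ZZ+\varepsilon r\Psi^2Z+\varepsilon rh\Psi^3 .$$
The quadratic form of each class on the right is bounded by $C\varepsilon\mathcal Q(u)$. For the third class, this is Sobolev boundedness on $\mathbb S$. For the second, use also Cauchy–Schwarz and $r\le(rh)^{1/2}$. For the first, integrate one $Z$ by parts and use $h\le C\varepsilon^2$; the extra terms belong to the second class.

For small $\varepsilon$, (15) now gives
$$\|\mathcal Pu\|^2\ge([\mathcal P^*,\mathcal P]u,u)\ge c\,\mathcal Q(u)\ge c\|ru\|^2 .$$

Apply this to $u=\chi m$, where $\chi\in C_c^\infty(B_3)$ equals one on $B_2$. By (13) and $(P_s)$,
$$\|\chi\mathcal Pm\|^2\le C\int_Y|\delta|^2r^{-d}\,dy\le C .$$
On $\{|y|\ge3/2\}$, the radii are bounded below and bounded in $C^\infty$, uniformly in $s$ and $t_1$. The carriers there lie in $y+B_\eta$, uniformly inside $A_y$. So $m$ is uniformly bounded in $C^\infty$ on $\operatorname{supp}\nabla\chi$, and $\|[\mathcal P,\chi]m\|\le C_*$. The lemma follows. ∎

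### 6.4. Closing the bootstrap

**Lemma 9.** *For a strong enough dilation and small enough $t_1$, $(P_s)$ implies that $|\partial^\alpha\delta|\le\frac12r^{(d+1)/2}$ on $\overline Y$ for $|\alpha|\le6$. For $s=1$, this bound holds unconditionally.*

*Proof.* Write $\rho=\rho_s(t(y)-t_1)$, so that $r=\varepsilon^2\rho^\ell$.

Suppose first that $\rho\ge t(y)/2$. This always holds when $s=1$, because $\rho_1(u)\ge\log2+u/2$. Since $\delta=0$ on $B_1$, Taylor's theorem gives
$$|\partial^\alpha\delta|\le C\|\delta\|_{C^M}\,t_+^{\ell(d+1)/2}.$$
A strong enough dilation gives the claim, independently of $s$ and $t_1$.

Now suppose that $\rho<t(y)/2$. Since $\rho\ge t-t_1$, we have $0<t<2t_1$. Thus $\rho<t_1$ and $1<|y|<3/2$.

By solving Dirichlet problems on $B_{5N/2}$, choose $v_j\in\mathcal H$ that are $C^2$-close on $\overline B_3$ to a basis of the harmonic quadratic forms. This is possible after a strong dilation. The functions $w_j=Tv_j-v_j$ are smooth and independent of $s$ and $t_1$. We have
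$$\operatorname{tr}\delta=0,\qquad\delta^{ik}\partial_i\partial_kv_j=-b^{ik}\partial_i\partial_kw_j .$$
So $\delta$ is a linear combination of the second derivatives of the $w_j$, with fixed smooth coefficients.

Subtracting the affine Taylor polynomial of $v_j$ in (12) gives $|w_j|\le C_*r^2\|m\|_{L^2(\mathbb S)}$. By Lemma 8,
$$\int_{Y\cap B_2}r^{-d-2}w_j^2\,dy\le C_* .$$
On the ball of radius $\rho/10$ about $y$, the function $r$ is comparable to $r(y)$. Interpolate on that ball between the $L^2$ norm and a high $C^{M'}$ norm. For $|\alpha|\le8$,
$$|\partial^\alpha w_j(y)|\le C_*\big(\rho^{-8-d/2}r^{(d+2)/2}+\rho^{M'-8}\big)\le C_*\,\rho\,r^{(d+1)/2},$$
because $\ell\ge d+18$. Since $\rho<t_1$, the claim follows for small $t_1$. ∎

*Proof of Proposition 2.* By Lemmas 6 and 9, $(P_1)$ holds. The set of $s\in(0,1]$ for which $(P_s)$ holds is closed. It is open by Lemmas 7 and 9 and the upper semicontinuity of $K_y$. So $(P_s)$ holds for all $s$.

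As $s\to0$, we have $r\to0$ on $\{t<t_1\}$, which is a neighbourhood of $x_0=\mathbf e_1$. Hence $\delta=0$ there. ∎

This completes the proofs of Theorems A, B and C.

## References

[ABN] S. Alexakis, T. Balehowsky, A. Nachman, *Determining a Riemannian metric from minimal areas*, Adv. Math. 366 (2020), 107025.

[ALLS] S. Alvarez, T. Lefeuvre, B. Lowe, G. A. Smith, *Foliated Plateau problems, surface Radon transforms, and boundary area rigidity in dimension three*, arXiv:2609.29470.

[ARRV] G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, *The stability for the Cauchy problem for elliptic equations*, Inverse Problems 25 (2009), 123004.

[BLST] L. Busch, T. Liimatainen, M. Salo, L. Tzou, *Generalized boundary rigidity and minimal surface transform*, arXiv:2510.23366.

[CJLT] L. Chen, Y. Jiang, H. Liu, L. Tao, *Determining Schrödinger potentials on Riemannian manifolds*, arXiv:2609.18711.

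[CLLT] C. Cârstea, M. Lassas, T. Liimatainen, L. Tzou, *Recovering a Riemannian manifold from minimal surface areas*, arXiv:2610.13405.

[CLLTr] C. Cârstea, T. Liimatainen, Y.-H. Lin, W. Trad, *The conformal Poisson embedding method for the anisotropic Calderón problem with a potential*, arXiv:2610.13592.

[CLT] C. Cârstea, T. Liimatainen, L. Tzou, *The Calderón problem on Riemannian surfaces and of minimal surfaces*, arXiv:2406.16944.

[H] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.

[LLS] M. Lassas, T. Liimatainen, M. Salo, *The Poisson embedding approach to the Calderón problem*, Math. Ann. 377 (2020).

[LU] J. Lee, G. Uhlmann, *Determining anisotropic real-analytic conductivities by boundary measurements*, Comm. Pure Appl. Math. 42 (1989).

[N1] J. Nurminen, *An inverse problem for the minimal surface equation*, arXiv:2203.09272.

[N2] J. Nurminen, *An inverse problem for the minimal surface equation in the presence of a Riemannian metric*, arXiv:2304.05808.

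[O] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, 24 September 2026, github.com/openai/math.

[PSU] G. Paternain, M. Salo, G. Uhlmann, *Invariant distributions, Beurling transforms and tensor tomography in higher dimensions*, Math. Ann. 363 (2015); arXiv:1404.7009.

[RS] A. Rüland, M. Salo, *Quantitative Runge approximation and inverse problems*, Int. Math. Res. Not. (2019).

[T] F. Treves, *Introduction to Pseudodifferential and Fourier Integral Operators*, Vol. 1, Plenum, 1980.
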